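# Selected wavelength and absence of coarsening at a growing ledge with a strong kink Ehrlich–Schwoebel barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the wavelength of the fingering instability of a close-packed ledge from solid-on-solid dynamics, without a mean-field closure. For irreversible attachment, a strong kink barrier and fast edge diffusion, it is $\lambda=C(D_s/F_s)^{1/4}$, where $D_s$ is the edge hopping rate and $F_s$ the flux per ledge site. The constant is determined by an explicit branching process and satisfies $1.66<C<1.77$, which excludes the two prefactors in use, 0.93 and 1.86. Dimers formed in the first atomic row do not account for all fingers: between 1.4% and 7.6% more nucleate on their sides. For an infinite barrier we also prove that the number and spacings of the fingers then stay frozen as long as the number of deposited rows is small compared with $D_s/F_s$.

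---

The shape of a crystal grown by molecular beam epitaxy depends on which atomic moves are slow. The best known example is the Ehrlich–Schwoebel barrier against descending a step, which turns a flat surface into an array of mounds [1]. When this barrier is infinite, the heights follow a Poisson law [2] and the mounds resemble wedding cakes [3].

A step on a vicinal surface is itself a one-dimensional growing surface, on which kinks play the role of steps. A barrier against rounding kinks, the kink Ehrlich–Schwoebel effect (KESE), makes it develop fingers [4]. This mechanism, rather than that of Bales and Zangwill [5], is held responsible for the meandering of close-packed steps on vicinal Cu(001) [6–8]. Rusanen *et al.* [7] attributed the wavelength for strong KESE to dimer nucleation and estimated $\lambda\approx\frac12(12D_s/F_s)^{1/4}$, a prefactor of 0.93. In their simulations, which reached five monolayers, $\lambda$ hardly changed with coverage. Kallunki, Krug and Kotrla [8] described their own simulations with the nucleation length of Refs. [9,10], whose prefactor is $12^{1/4}=1.86$.

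Both prefactors are estimates, and exact results cover only parts of the problem. Politi and Castellano solved the encounter of two atoms on a fixed terrace [11]. Georgiou and Wade [12] established a fragmentation description, of the kind proposed in Ref. [13], for point islands on an interval. They left islands of finite extent open. In multilayer growth, the accepted picture is that the mounds are the first-layer islands and neither multiply nor merge. It rests on simulations and qualitative arguments [3,14,15], although nucleation on sloping regions is known to destabilize step flow [10,16]. We know of no controlled derivation of the multilayer wavelength or of its persistence.

In this Letter we give both for an isolated ledge. We use the minimal model of Krug and Schimschak [10] and allow a finite kink barrier. The ledge is a ring of $L$ columns of integer height $h$, initially straight. Time is measured by the number $\theta=F_st$ of deposited rows, so each column receives atoms at unit rate. The top atom of a column is mobile if the column is higher than both neighbors. It hops to a neighboring site in its own row at rate $R=D_s/F_s$, and to a lower row at rate $R/(1+\ell_s)$. Here $\ell_s$ is the kink Schwoebel length.

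To count fingers, remove the mobile atoms and call each maximal run of equal heights a *segment*. A segment is a *top*, *vicinal* or *bottom* segment according as zero, one or two of its ends are ascending kinks. The number of fingers $N(\theta)$ is the number of top segments. We put $\ell_c=R^{1/4}$ and $L=\Lambda\ell_c$, and take $R\to\infty$ before $\Lambda\to\infty$. The results are as follows.

**(A)** *Let $\ell_s/\ell_c\to\infty$. At each fixed $\theta>0$, $N(\theta)$ converges in distribution to the number $N_\Lambda(\theta)$ of tips in the branching process defined below. The density $\kappa(\theta)=\lim_{\Lambda\to\infty}\langle N_\Lambda(\theta)\rangle/\Lambda$ exists and increases to a finite limit $\kappa$. The selected wavelength $\lambda=\ell_c/\kappa$ is*

$$
\lambda=C\left(\frac{D_s}{F_s}\right)^{1/4},\qquad 1.66<C<1.77 . \tag{1}
$$

*If $\kappa_1$ is the density of first-row nuclei, given by Eq. (9), then $1.014<\kappa/\kappa_1<1.076$.*

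**(B)** *Let $\ell_s=\infty$, and let $\theta_1<\theta_2$ satisfy $\theta_1\to\infty$ and $\theta_2/R\to0$. With probability tending to one, $N(\theta)$ is constant on the whole interval $[\theta_1,\theta_2]$, and the distances between adjacent tips and valleys change there by $o(\ell_c)$. The constant value converges in distribution to $N_\Lambda(\infty)$.*

We first reduce the lattice dynamics to rare nucleation events. Throughout, $A$ denotes a constant that may change from line to line. Call the ledge *settled* if mobile atoms occur only on top segments, at most one on each. An *episode* begins when a deposition unsettles the ledge and ends when it is settled again.

On a segment of width $\ell$, an atom reaches an ascending kink, or two atoms on a top segment meet, in a mean time at most $A\ell^2/R$. Episodes start there at a rate at most $\ell$. An episode includes a second deposition with probability at most $AL\ell^2/R$, and a second deposition on the same segment with probability at most $A\ell^3/R$. Given a second deposition, a third occurs with probability at most $AL^3/R$.

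A new finger needs two mobile atoms on one vicinal or bottom segment, or four atoms on a top segment, where the first pair to meet only replaces the old top. Thus either two depositions of an episode fall on the same segment, or the episode has at least three depositions. The rates of these two events obey

$$
r_2\le \frac{A}{R}\sum\ell^4,\qquad r_3\le \frac{AL^4}{R^2}\sum\ell^3, \tag{2}
$$

summed over the segments on which an episode can start. This reasoning holds up to the first loss of a finger, and we shall show that no loss occurs. At fixed $\theta$ we have $r_3=O(1/\ell_c)$, so episodes with three depositions can be discarded. Those with two depositions number $O(1)$.

Now take a vicinal or bottom segment with $\ell$ of order $\ell_c$. An atom rounds a descending kink before attaching with probability $O(\ell/\ell_s)\to0$. Hence ascending kinks absorb and descending kinks reflect. Summed over its landing sites, the first atom spends a mean time $\ell^2\rho(x)/R$ at the site with relative position $x$, where $\rho''=-1$ with these boundary conditions. The second atom lands at a uniform position $y$, and hits the first directly with probability only $1/\ell$.

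By the invariance principle, the probability that the two meet before either attaches tends to a function $P(x,y)$. It is harmonic for $x<y$, equals one on the diagonal, and obeys the same boundary conditions. The meeting point also has a limiting density. The nucleation rate is therefore asymptotically $c\,\ell^4/R$, with

$$
c=\iint_{x<y}[\rho(x)+\rho(y)]\,P\,dx\,dy=\int_0^1\rho(x)^2\,(\partial_x-\partial_y)P\big|_{y=x}\,dx . \tag{3}
$$

The second form is Green's identity for $\rho(x)\rho(y)$, whose Laplacian is $-\rho(x)-\rho(y)$ and whose normal derivative vanishes on the diagonal.

For a bottom segment this is the exit problem solved in Ref. [12]. In our units, the constant $c_b$ and the symmetric probability density $\varphi(u)$ of the meeting point are

$$
c_b\,\varphi(u)=\frac{12}{\pi^4}\sum_{j\ \rm odd}\left[\frac{4\tanh(j\pi/2)}{j^4}-\frac{\pi}{j^3}\right]\sin j\pi u,\qquad c_b=0.039134, \tag{4}
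$$

with $\varphi\propto u^2$ as $u\to0$.

For a vicinal segment, $\rho=x-x^2/2$ and $P=1-Q(x,y)+Q(y,x)$, where

$$
Q(x,y)=\sum_{j\ge0}\frac{2\sin(k_jy)\cosh[k_j(1-x)]}{k_j\cosh k_j},\qquad k_j=(j+\tfrac12)\pi .
$$

On the diagonal, $(\partial_x-\partial_y)P=4\sum_j{\rm Re}\{(1-i)\cosh[k_j-(1-i)k_jx]\}/\cosh k_j$. Integrating Eq. (3) by parts and using $\sum_jk_j^{-4}=1/6$ gives

$$
c_v=1-\sum_{j\ge0}\left[\frac{6\tanh k_j}{k_j^5}+\frac{2(-1)^j}{k_j^3\cosh k_j}\right]=0.2164 . \tag{5}
$$

We can now define the branching process, with lengths in units of $\ell_c$. It starts with one tip on a ring of length $\Lambda$, the rest of which is a bottom segment at height zero. A *side* extends from a tip to the middle of an adjacent bottom segment. Let $u_n$ be the width that height $n$ occupies on a side. Between nucleation events the tips are fixed and

$$
\frac{du_n}{d\theta}=u_{n-1}-u_n , \tag{6}
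$$

so each side keeps its total width. A bottom or vicinal segment of width $\ell$ acquires a new tip at rate $c_b\ell^4$ or $c_v\ell^4$, respectively, at a position distributed as the meeting point.

Nucleation does not change the total width at height $n$, which is therefore $\Lambda p_n(\theta)$ with $p_n=e^{-\theta}\theta^n/n!$. The total nucleation rate is at most $c_v\Lambda^4\sum_np_n^4$. By the formulas of Clausen and Gauss,

$$
S\equiv\sum_{n\ge0}\int_0^\infty p_n^4\,d\theta=\sum_{n\ge0}\frac{(4n)!}{4^{4n+1}(n!)^4}=\frac{\pi}{4\,\Gamma(5/8)^2\,\Gamma(7/8)^2}=0.32144 . \tag{7}
$$

Thus only finitely many tips are ever created.

To show that the lattice model converges to this process at fixed $\theta$, note that the first dimer forms at a coverage $O(1/L)$. It remains to control the top segments, the high rows and the kinks.

A top segment needs a time of order $\delta$ to grow from width $\delta L$ to $2\delta L$, and receives of order $\delta^2L$ atoms meanwhile. Each stays for a time of order $\delta L\ell_s/R$. It is therefore joined by the next atom with probability of order $\min(1,\delta^2L^2\ell_s/R)$, and the two then meet with probability tending to one. Both $\delta^2L$ and $\delta^4L^3\ell_s/R=\delta^4\Lambda^3\ell_s/\ell_c$ diverge. So, with probability tending to one, the segment is covered by a new top before it reaches $2\delta L$. Only $O(\theta/\delta)$ top segments can reach $\delta L$, since each contains that many atoms of its own row. All top segments consequently have width $o(L)$. They receive $o(L)$ atoms in total, and each new row starts within $o(L)$ of the previous one.

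Let $V_n$ be the number of atoms in rows $n$ and above. It increases only by deposition, at a rate at most $V_{n-1}$ for $n\ge2$. Hence $\langle V_n\rangle\le L\theta^n/n!$. By Eq. (2), these rows create a finger with probability at most $A\Lambda^4\theta^{n+1}/(n+1)!$, so it suffices to follow finitely many rows.

Outside the $O(1)$ episodes with two depositions, an atom landing on a vicinal segment advances its ascending kink by one site with probability $1-o(1)$. On a bottom segment it advances either kink with probability $1/2$, by symmetry. The displacement of each kink is thus the integral of the velocity implied by Eq. (6), plus a martingale of variance $O(L\theta)$, plus $o(L)$. Since Eq. (6) is linear, Gronwall's inequality gives convergence of the profile between nucleations. The nucleation times and positions converge by Eq. (3), and the argument repeats for each of the finitely many events. Bottom segments are born with widths of order $\ell_c$ and shrink only as $e^{-\theta}$ between events. None of them closes, so no finger is lost. This proves the first assertion of (A).

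We turn to the value of the wavelength. The bottom segments at height zero, which we call *gaps*, evolve by themselves. Write the width of a gap as $ze^{-\theta}$, so that $z$ is constant between nucleations. In the time

$$
\tau=\tau_\infty(1-e^{-4\theta}),\qquad \tau_\infty=c_b/4,
$$

a gap splits at rate $z^4$ into $uz$ and $(1-u)z$, where $u$ has density $\varphi$. Let $M_q(\tau)$ be the mean of $\sum z^q$ per unit length, and put $\Phi(q)=1-2\int_0^1u^q\varphi(u)\,du$.

By scaling, $\Lambda\to\infty$ is the long-time limit of this fragmentation. Theorems 1 and 2 of Bertoin and Gnedin [17], which extend Ref. [18], apply because $\varphi$ is a density and $\Phi$ is finite for $q>-3$. They state that the mean length-weighted distribution of $z$ converges weakly, and that for $q\ge0$

$$
M_q\to m_q\,\tau^{(1-q)/4},\qquad m_q=\Gamma\!\left(\frac{q-1}{4}\right)\frac{\Phi(q)}{4\Phi'(1)}\prod_{j\ge1}\frac{\Phi(q+4j)}{\Phi(1+4j)} . \tag{8}
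$$

In particular $m_4=m_0/4$ and $r\equiv m_8/m_4=3/[4\Phi(4)]$. For fixed $q>1$, scaling also gives $M_q\le A\tau^{(1-q)/4}$ uniformly in $\Lambda$.

There are as many first-row nuclei as gaps, so their final density is

$$
\kappa_1=\left(\frac{c_b}{4}\right)^{1/4}\frac{\Gamma(3/4)}{\Phi'(1)}\prod_{j\ge1}\frac{\Phi(4j)}{\Phi(4j+1)} . \tag{9}
$$

The density in Eq. (4) gives $\Phi'(1)=0.6136$ and the following values.

| $q$ | 4 | 5 | 8 | 9 | 12 | 13 | 16 |
|---|---|---|---|---|---|---|---|
| $\Phi(q)$ | 0.7575 | 0.8290 | 0.9268 | 0.9421 | 0.9685 | 0.9737 | 0.9836 |

Since $\ln\Phi$ is concave for $q>1$, the product of the factors with $j\ge4$ lies between $\Phi(13)^{1/4}$ and $\Phi(16)^{1/4}$. Hence $1.787<1/\kappa_1<1.794$.

The remaining fingers nucleate on higher rows. Each first-row nucleus has two *flanks*, which reach from its tip to the adjacent gaps and include any fingers formed there later. Let $z_f(s)$ be the value of $z$ for the gap next to flank $f$ at coverage $s$. We set it to zero before the birth of the flank at $s_f$; afterwards it is nonincreasing. By Eq. (6), whatever nucleates on the flank, its total width at height $n\ge1$ is

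$$
w_n(\theta)=\frac12\int_0^\theta z_f(s)\,e^{-s}p_{n-1}(\theta-s)\,ds . \tag{10}
$$

The nucleation rate on the flank equals $c_v\sum_nw_n^4$ until the first event there. Afterwards it is at most this, because $c_b<c_v$ and subdivision lowers a sum of fourth powers. For any family of flanks, let $Y(s)$ be the mean of $\sum_fz_f(s)^4$ per unit length. Minkowski's inequality bounds the density of fingers born on these flanks by

$$
\frac{c_v}{16}\sum_{n\ge1}\int_0^\infty d\theta\left[\int_0^\theta Y(s)^{1/4}e^{-s}p_{n-1}(\theta-s)\,ds\right]^4\le\frac{c_vS}{16}\left[\int_0^\infty Y(s)^{1/4}e^{-s}ds\right]^4 . \tag{11}
$$

This estimate yields the existence of $\kappa(\theta)$. For the flanks born before $s_0$, the Cauchy–Schwarz inequality gives $Y(s)\le2[M_0(\tau(s_0))M_8(\tau(s))]^{1/2}$. As $\Lambda\to\infty$, Eq. (11) bounds their contribution by $As_0^{1/8}$, uniformly in $\theta$.

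A flank born at $s>s_0$ next to a gap $z$ produces a mean number $G(s,z;\theta)\le Az^4$ of fingers by coverage $\theta$. This function does not depend on $\Lambda$. If $\nu_s(dz)$ is the mean number of gaps per unit length, these flanks contribute

$$
2c_b\int_{s_0}^{\theta}ds\,e^{-4s}\int\nu_s(dz)\,z^4\int_0^1\varphi(u)\,G(s,uz;\theta)\,du .
$$

The innermost integral is continuous in $z$, being a multiplicative convolution with a density. The expression therefore converges as $\Lambda\to\infty$, by the weak convergence and moment bounds above. This includes $\theta=\infty$. Letting $s_0\to0$ proves that $\kappa(\theta)$ exists and increases to $\kappa$.

For the upper bound on $\kappa$, take all flanks in Eq. (11). Each gap touches two of them, so

$$
Y=2M_4\to\frac{2\kappa_1}{c_b}\,g(s)^4,\qquad g=(1-e^{-4s})^{-3/16}.
$$

Write $g=1+(g-1)$. The first term gives $\int_0^\theta e^{-s}p_{n-1}(\theta-s)\,ds=p_n(\theta)$. The second has total weight

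$$
b=\int_0^\infty(g-1)e^{-s}ds=\frac{\Gamma(5/4)\Gamma(13/16)}{\Gamma(17/16)}-1=0.0777 .
$$

One more use of Minkowski's inequality gives

$$
\frac{\kappa}{\kappa_1}-1\le\frac{c_v}{8c_b}\left[(S-\tfrac14)^{1/4}+bS^{1/4}\right]^4<0.076 . \tag{12}
$$

For the lower bound, we count only the first nucleation on each flank. Put $Z_f=z_f(\infty)$ and $v_f=1-e^{-4s_f}$. Equation (10) gives $w_n(\theta)\ge\frac12Z_fe^{-s_f}p_n(\theta-s_f)$. Given the history of the gaps, a nucleation therefore occurs with probability at least

$$
1-e^{-y_f}\ge y_f-\tfrac12y_f^2,\qquad y_f=\frac{c_v}{16}(S-\tfrac14)Z_f^4(1-v_f).
$$

Per unit length, the means of $\sum Z_f^4$, $\sum Z_f^8$ and $\sum v_f^2$ tend to $2m_4\tau_\infty^{-3/4}$, $2m_8\tau_\infty^{-7/4}$ and $2\kappa_1/9$. The last follows because the density of nuclei with $v_f\le v$ is $\kappa_1v^{1/4}$. We bound $\sum Z_f^4v_f$ by the Cauchy–Schwarz inequality. With $\alpha=c_v(S-\frac14)/(4c_b)=0.0988$ and $r=0.990$, this gives

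$$
\frac{\kappa}{\kappa_1}-1\ge\frac{\alpha}{2}\left(1-\frac23\sqrt r\right)-\frac{\alpha^2r}{4}>0.014 . \tag{13}
$$

Equations (9), (12) and (13) yield Eq. (1) and complete the proof of (A).

The law of large numbers used above fails at large coverage, because the bottom segments shrink to atomic size and close. To prove (B) we use an exact property of the case $\ell_s=\infty$. A hop only exchanges the heights of two adjacent columns that differ by one. Give each column a label, and exchange the labels at every hop. Then *the heights $H_i(\theta)$ carried by the labels are independent Poisson processes, and two labels can pass each other only when their heights differ by one.*

We first exclude new fingers. The number $W_n$ of labels at height $n$ is binomial with parameters $L$ and $p_n$. An episode can start at height $n$ only if $W_n\ge2$, and the segments concerned have total width at most $2W_n$. For $q=3,4$ we have

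$$
\langle W_n^q;\,W_n\ge2\rangle\le A[(Lp_n)^2+(Lp_n)^q],
$$

and $\sum_np_n^q\le A\theta^{(1-q)/2}$ for $q=2,3,4$. Integrating Eq. (2), the probability that a finger is created in $[\theta_0,\theta_2]$, before any is lost, is at most

$$
A\left[\frac{\Lambda^4}{\sqrt{\theta_0}}+(\Lambda^2+\Lambda^6)\sqrt{\frac{\theta_2}{R}}+\Lambda^7\,\frac{\ln\theta_2}{\ell_c}\right]. \tag{14}
$$

The last two terms vanish in our limit, and the first is small for large fixed $\theta_0$.

To exclude losses, we keep a very low label in each valley and a very high label at each tip. Put

$$
t_k=2^k,\qquad I_k=[t_k,t_{k+1}],\qquad d_k=4(t_k\ln k)^{1/2}.
$$

During $I_k$, call a label *high* if $H_i-\theta\ge d_k$ and *low* if $H_i-\theta\le-d_k$. Call it *regular* as long as $|H_i-\theta|<d_k-1$ has held throughout each $I_k$, starting from $k=k_0-1$. A regular label cannot pass a high or a low one. Bernstein's maximal inequality bounds the probability of a violation in $I_k$ by $k^{-2}$ for large $k$. The mean fraction of labels that ever become irregular is thus at most $1/(k_0-2)$.

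Fix $\eta>0$. Choose $\delta$ so small that all final sides of the branching process are wider than $3\delta\Lambda$ with probability $1-\eta$. Then choose $k_0$ so large that, except with probability $O(\eta)$:

- the last nucleation of that process precedes $t_{k_0}$;
- its bottom segments lie below height $t_{k_0}-d_{k_0}$;
- fewer than $\delta L$ labels ever become irregular;
- the event bounded in Eq. (14), with $\theta_0=t_{k_0}$, does not occur.

Let $N$ be the number of fingers at $t_{k_0}$. By the convergence of the profile, each bottom segment then holds of order $L$ labels. With probability tending to one, some of them receive no atom during $I_{k_0}$ and so stay low. Each finger also contains a label already above $t_{k_0+1}+d_{k_0}$, which stays high. We thus obtain $2N$ alternating *markers* that remain high or low throughout $I_{k_0}$. They divide the regular labels into $2N$ groups, each with at least $2\delta L$ members at all times.

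Suppose that such markers exist for $I_k$. Their cyclic order, and that of the groups between them, cannot change during $I_k$. They force at least $N$ top segments, so no finger is lost and there are exactly $N$.

We now construct markers for $I_{k+1}$. A label that is regular at $t_k$ has $|H_i-t_k|<d_{k-1}<0.71d_k$. Divide $I_k$ into $m=\lceil256\ln k\rceil$ pieces of length $u=t_k/m$. By the invariance principle, on each piece there is a probability at least $p_*>0$, independent of $k$, that $H_i-\theta$ never rises by more than $\sqrt u$ and ends at least $\sqrt u$ lower.

If this happens on every piece, then $H_i-\theta<d_k-1$ throughout $I_k$, so the label passes no high marker. Its total descent is at least $m\sqrt u\ge4d_k$. By Kolmogorov's inequality, it then rises by less than $d_k$ during $I_{k+1}$ with probability at least $1/2$. Since $d_{k+1}<2d_k$, it is low throughout $I_{k+1}$. The whole event has probability at least $p_*^m/2\ge k^{-A}$. The mirror argument produces high labels.

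The future increments of the labels are independent of each other and of the past. A group therefore fails to supply a required label with probability at most $\exp(-2\delta Lk^{-A})$. Only $k\le\log_2R$ is needed, so the sum of these probabilities tends to zero.

Take each new low marker from a group adjacent to the corresponding old one. At $t_{k+1}$ the old and new markers lie between the same two old high markers. A regular label between them would be higher than both, even after its mobile atom is removed. It would force an $(N+1)$th top segment, which is impossible. Likewise, no regular label separates old and new high markers. The new markers thus occupy the same places among the groups, and the induction continues.

The same counting places each tip and each valley between two consecutive groups. Each side therefore consists of a fixed set of permanently regular labels and fewer than $\delta L$ others. Its width changes by less than $\delta L$. Since $\eta$ and $\delta$ are arbitrarily small, (B) follows.

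Finally, we consider the shape and roughness of the ledge for $\ell_s=\infty$. The independence of the labels gives the known squared width $w^2=\theta(1-1/L)$, so $\beta=1/2$ [2,10]. Up to the small fraction of irregular labels, a side consists of the labels that it held at $t_{k_0}$, arranged monotonically. Their later increments are independent and asymptotically Gaussian. Throughout the range of (B), each side at a given coverage therefore has the limiting form

$$
h\simeq\theta+\sqrt{2\theta}\;{\rm erf}^{-1}(2\xi-1), \tag{15}
$$

where $0<\xi<1$ is the fractional distance from valley to tip. This is Krug's wedding-cake profile [3]. Here it holds for every side separately, with a frozen random width.

In summary, we have derived the strong-KESE wavelength from the atomistic model, including nucleation in all rows, and shown that for an infinite barrier it persists while $\theta\ll D_s/F_s$. The constant $C$ is defined exactly, but we have evaluated it only to about $\pm3\%$. It is 5–12% below the value used in Ref. [8] and about 1.8 times that of Ref. [7]. The copper simulations of Ref. [7] start from rough ledges, allow detachment and couple neighboring steps, so they do not test Eq. (1) directly. Those effects, phase locking, and the long-time behavior at a finite barrier are not treated here.
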